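\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Conformally symmetric manifolds of rank one]{A short proof of the local
structure theorem for conformally symmetric manifolds of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Derdzinski and Roter's local
classification of pseudo-Riemannian manifolds that have a parallel Weyl tensor
and a one-dimensional Olszak distribution.
\end{abstract}

\maketitle

\section*{Introduction}
This note simplifies the proof of a theorem of Derdzinski and Roter which
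identifies certain metrics having a parallel Weyl tensor, locally, with plane
waves.

Following \cite{chaki-gupta}, one calls a pseudo-Riemannian manifold of
dimension $n\ge4$ \emph{conformally symmetric} when its Weyl tensor $W$ is
parallel. The adverb \emph{essentially} is added when neither $W$ nor the
covariant derivative of the curvature tensor $R$ vanishes identically. Roter
\cite{roter} found essentially conformally symmetric metrics in all dimensions
$n\ge4$.

Olszak \cite{olszak} associated with $W$ a parallel distribution $\D$. Its
dimension $d$, also called the rank of the manifold, equals $1$ or $2$ in the
essentially conformally symmetric case. Derdzinski and Roter classified
conformally symmetric metrics locally for $d=2$ in \cite{dr07}, and for $d=1$ in
\cite[Theorem~4.1]{dr09}. The latter result is Theorem~\ref{main} below. One
clause of its original statement is false, and we prove it as corrected by
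Derdzinski and Terek \cite{dt24}; see Remark~\ref{corr}.

The proof in \cite{dr09} has two stages. The first shows that the Ricci tensor
takes values in $\D$, and splits into two cases. The essentially conformally
symmetric case rests on the earlier structure theorems \cite[Theorem~7]{dr78}
and \cite[Theorem~7]{dr80}. The locally symmetric case occupies an appendix of
index calculations involving three Ricci identities. The second stage builds
coordinates from a null geodesic and the parallel sections of $\D^\perp/\D$, and
then computes the metric in them. Recent papers such as \cite{terek,dt26} quote
these results from \cite{dr09}, and we know of no other proof valid in all
signatures.

Here both stages are shortened. For the first, we apply the pair symmetry of $R$
to one component of the Ricci identity for $W$. This gives an equality of
bivectors, (\ref{key}), from which the Ricci tensor can be read off, with no
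case distinction and no earlier structure theorem. For the second, no adapted
coordinates have to be constructed: the curvature is now known along every
geodesic through a given point, and so, by \'E.~Cartan's classical argument, the
metric agrees with that of a plane wave.

Several ingredients are not new. The algebraic form of $W$ is due to Olszak, and
the model metrics and their curvature to Roter. The use of the Ricci identity
for $W$, the step leading to (\ref{pform}), and Lemma~\ref{local} all have
counterparts in \cite[Appendix~II and Section~5]{dr09}. For Lorentzian
four-manifolds, Eriksson and Senovilla \cite{eriksson-senovilla} derived the
same form of the Ricci tensor from the Ricci identity for a type N Weyl tensor.
All of these ingredients that we need are proved below, and only textbook facts
are taken for granted.

\section{Preliminaries}\label{prel}
Manifolds are connected, and everything is smooth. We write $\ip{x}{y}=g(x,y)$
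for the metric and use it to identify vectors with $1$-forms, and $2$-tensors
with endomorphisms. Thus $g$ is the identity, while $u^2=u\otimes u$ and
$x\wedge y$ act by
\[
u^2z=\ip{u}{z}u,\qquad (x\wedge y)z=\ip{x}{z}y-\ip{y}{z}x .
\]

The curvature tensor of the Levi-Civita connection $\nabla$ is
$R(x,y)=\nabla_y\nabla_x-\nabla_x\nabla_y+\nabla_{[x,y]}$. For any algebraic
curvature tensor $K$ we set $K(x,y,z,z')=\ip{K(x,y)z}{z'}$. \emph{Pair symmetry}
is the relation $K(x,y,z,z')=K(z,z',x,y)$, and the \emph{Ricci contraction} of
$K$ is $(x,z)\mapsto\tr K(x,\,\cdot\,)z$. The Kulkarni--Nomizu product of
self-adjoint endomorphisms $B,C$ is the algebraic curvature tensor
\[
(B\wedge C)(x,y)=Bx\wedge Cy+Cx\wedge By ,
\]
with the Ricci contraction $(\tr B)C+(\tr C)B-BC-CB$. The Weyl tensor $W$ and
the (normalized) Schouten tensor $P$ are uniquely determined by
\begin{equation}\label{dec}
R=W+g\wedge P,
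\end{equation}
where $P$ is self-adjoint and $W$ has zero Ricci contraction.

We will often use the special case
\begin{equation}\label{ub}
(u^2\wedge B)(x,y)=u\wedge B\bigl(\ip{u}{x}y-\ip{u}{y}x\bigr).
\end{equation}
Such tensors are easy to recognize. Let $\ip{u}{u'}=1$. For an algebraic
curvature tensor $K$ and a self-adjoint $B$,
\begin{equation}\label{rec}
\begin{gathered}
\text{if $K(v,w)=0$ and $K(u',v,w,u')=\ip{Bv}{w}$ for all $v,w\in u^\perp$,}\\
\text{then $K=-u^2\wedge B$.}
\end{gathered}
\end{equation}
Indeed, $-u^2\wedge B$ has both properties by (\ref{ub}). They determine $K$, in
view of its symmetries, since $u'$ and $u^\perp$ span the whole space.

\section{The Olszak distribution}\label{olsz}
Let $(M,g)$ be conformally symmetric, of dimension $n\ge4$. For $p\in M$ we set
\[
\D_p=\{u\in T_pM:\ u\wedge W(x,y)=0\ \text{ for all }x,y\in T_pM\},
\]
where $W(x,y)$ is treated as a bivector. As $\nabla W=0$, these spaces form a
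parallel distribution $\D$, the \emph{Olszak distribution}. Its dimension is
denoted by $d$. Clearly, $d=n$ if $W=0$.

In the next lemma, (i) and (ii) go back to \cite[p.~214]{olszak}, and (iii) to
\cite{dt24}.

\begin{lemma}\label{weyl}
Let $W\ne0$ and $u\in\D_p\smallsetminus\{0\}$.
\begin{enumerate}
\item[(i)] The vector $u$ is null.
\item[(ii)] If $u'$ is null, $\ip{u}{u'}=1$ and $V=\{u,u'\}^\perp$, then
$W=-u^2\wedge A$ at $p$, for a nonzero traceless self-adjoint operator
$A:V\to V$, extended by $Au=Au'=0$.
\item[(iii)] For $W$ of this form, $d=1$ if\/ $\rank A\ge2$, and $d=2$ if\/
$\rank A=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any $u'$ with $\ip{u}{u'}=1$, and define a self-adjoint $A$ by
\[
\ip{Ax}{y}=W(u',x,y,u'),
\]
so that $Au'=0$. Evaluating $u\wedge W(x,y)=0$ on $(u',v,w)$, with
$v,w\in u^\perp$, and using pair symmetry, we get $W(v,w)=0$. By (\ref{rec}),
$W=-u^2\wedge A$. In particular, $A\ne0$. The Ricci contraction of $W$ vanishes,
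that is,
\begin{equation}\label{ric}
\ip{u}{u}A+(\tr A)\,u^2-u\otimes Au-Au\otimes u=0 .
\end{equation}
As $Au'=0$ and $A\ne0$, the form $A$ is nonzero on $u^\perp\times u^\perp$.
Restricting (\ref{ric}) to $u^\perp\times u^\perp$ therefore gives (i). Applied
to $u'$, (\ref{ric}) now reads $Au=(\tr A)u$. Since $\ip{Au}{u'}=0$, we obtain
$\tr A=0$ and $Au=0$, which proves (ii).

By (\ref{ub}), the bivectors $W(x,y)$ are precisely the $u\wedge Av$, $v\in V$.
So $\D_p$ is the intersection of the planes $\R u\oplus\R Av$ over all $v\in V$
with $Av\ne0$, and (iii) follows.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{schouten}
If $d=1$ and $u$ spans $\D_p$, then, at $p$, we have $P=-\phi\,u^2$ for some
$\phi\in\R$, and $R(\,\cdot\,,\,\cdot\,)u=0$.
\end{lemma}

\begin{proof}
Choose $u',V,A$ as in Lemma~\ref{weyl}, so that $\rank A\ge2$. Throughout, $v$
is an arbitrary vector of $V$.

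Let $L=R(x,y)$, with $x,y\in T_pM$. As $\D$ is parallel, $Lu=\omega u$, where
$\omega=R(x,y,u,u')$. Hence $\ip{Lu}{v}=0$ and, $L$ being skew-adjoint,
$Lu'+\omega u'\in u^\perp$. As $W$ is parallel, $L$ annihilates it when acting
as a derivation (the Ricci identity). On the arguments $(u',v,v,u')$ this gives
\[
0=W(Lu',v,v,u')+W(u',Lv,v,u')=-\omega\ip{Av}{v}+\ip{Lv}{Av}.
\]
Since $x,y$ were arbitrary, pair symmetry turns the relations $\ip{Lu}{v}=0$ and
$\ip{Lv}{Av}=\omega\ip{Av}{v}$ into
\[
R(u,v)=0,\qquad R(v,Av)=\ip{Av}{v}\,R(u,u').
\]
By (\ref{ub}), $W(u,v)=W(v,Av)=W(u,u')=0$. Thus, from (\ref{dec}),
\begin{gather}
u\wedge Pv+Pu\wedge v=0,\label{first}\\
v\wedge PAv+Pv\wedge Av=\ip{Av}{v}\,(u\wedge Pu'+Pu\wedge u').\label{key}
\end{gather}

By (\ref{first}), $u\wedge Pu\wedge v=0$ for all $v\in V$. As $\dim V\ge2$, it
follows that $Pu=cu$ with $c\in\R$, and then (\ref{first}) gives
$Pv+cv\in\R u$. Since $P$ is self-adjoint, there are $\xi\in V$ and $\phi\in\R$
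with
\begin{equation}\label{pform}
Pu=cu,\qquad Pv=-cv+\ip{\xi}{v}u,\qquad Pu'=cu'+\xi-\phi u .
\end{equation}
Now (\ref{key}) becomes
\[
-2c\,v\wedge Av+u\wedge\bigl(\ip{\xi}{v}Av-\ip{\xi}{Av}v\bigr)
=\ip{Av}{v}\,u\wedge(2cu'+\xi).
\]
The $u\wedge u'$ component is $c\ip{Av}{v}=0$. Hence $c=0$, as $A\ne0$. What
remains is
\[
\ip{\xi}{v}Av-\ip{\xi}{Av}v=\ip{Av}{v}\xi .
\]
The inner product with $v$ yields $\ip{\xi}{Av}\ip{v}{v}=0$. Non-null vectors
being dense in $V$, we get $\ip{\xi}{Av}=0$ for all $v$, and so
$\ip{\xi}{v}Av=\ip{Av}{v}\xi$. If $\xi$ were nonzero, $A$ would send the dense
set $V\smallsetminus\xi^\perp$ into $\R\xi$, although $\rank A\ge2$. Thus
$\xi=0$, and (\ref{pform}) states that $P=-\phi\,u^2$. Finally,
$R(u,u')=u\wedge Pu'=0$, so that $\omega=0$.
\end{proof}

\section{The case $d=1$}\label{case}
Roter's metrics \cite{roter} depend on the following data: an open interval $I$,
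a function $f:I\to\R$, a pseudo-Euclidean space $(V,\ip{\,}{})$ of dimension
$n-2\ge2$, and a traceless self-adjoint endomorphism $A\ne0$ of $V$. Denote the
points of $I\times\R\times V$ by $(t,s,\psi)$, and the constant metric of $V$ by
$\gamma$. With $dt\,ds=(dt\otimes ds+ds\otimes dt)/2$, we form the
pseudo-Riemannian manifold
\begin{equation}\label{model}
\bigl(I\times\R\times V,\ \kappa\,dt^2+dt\,ds+\gamma\bigr),\qquad
\kappa=f(t)\ip{\psi}{\psi}+\ip{A\psi}{\psi}.
\end{equation}

\begin{theorem}[Derdzinski and Roter]\label{main}
Each manifold\/ {\rm(\ref{model})} has a nonzero parallel Weyl tensor, with
$d=1$ if\/ $\rank A\ge2$, and $d=2$ if\/ $\rank A=1$. Its local symmetry is
equivalent to constancy of $f$.

Conversely, let $(M,g)$ be conformally symmetric, of dimension $n\ge4$, with
$d=1$, and let $p\in M$. Then some connected neighborhood of $p$ is isometric to
an open set in a manifold\/ {\rm(\ref{model})} having $\rank A\ge2$.
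\end{theorem}

We prove the theorem in Section~\ref{pf}.

\begin{remark}\label{corr}
In \cite[Theorem~4.1]{dr09} the value $d=1$ is claimed for every $A\ne0$. This
fails when $\rank A=1$, that is, when $A=\pm\,e\otimes e$ for a nonzero null
vector $e\in V$, as was pointed out in \cite{dt24}. All other assertions of the
original theorem are contained in Theorem~\ref{main}.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{pf}
We will show that both kinds of manifolds in the theorem satisfy, locally, the
following conditions, and then compare them.
\begin{enumerate}
\item[(a)] $(M,g)$ is conformally symmetric.
\item[(b)] A function $t$ from $M$ into an open interval $I$ has a parallel
gradient $u$.
\item[(c)] $P=-f(t)\,u^2$ for a function $f:I\to\R$.
\end{enumerate}

\begin{lemma}\label{local}
If $(M,g)$ is conformally symmetric, $d=1$ and $p\in M$, then {\rm(a)--(c)} hold
on a neighborhood of $p$, with $t(p)=0$ and with $u$ spanning $\D$.
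\end{lemma}

\begin{proof}
By Lemma~\ref{schouten}, the line bundle $\D$ is flat. Near $p$ it is therefore
spanned by a parallel field $u$, which is the gradient of a function $t$ with
$t(p)=0$. The same lemma gives $P=-\phi\,u^2$ for a function $\phi$. By
(\ref{dec}), $\nabla_zR=-d\phi(z)\,u^2\wedge g$. In view of (\ref{ub}), the
second Bianchi identity for $z,u',v$, where $z,v\in u^\perp$ and $\ip{u}{u'}=1$,
reads
\[
u\wedge\bigl(d\phi(z)\,v-d\phi(v)\,z\bigr)=0 .
\]
As $\dim u^\perp\ge3$, we may choose $v$ outside the span of $u$ and $z$, and so
$d\phi(z)=0$. Thus $d\phi$ vanishes on $u^\perp=\operatorname{Ker}dt$, and $\phi$
is a function of $t$ near $p$.
\end{proof}

The next lemma is an instance of Cartan's theorem that the curvature determines
the metric \cite[Chapter~8, Theorem~2.1]{do-carmo}. We include the argument,
which works in any signature.

\begin{lemma}\label{cartan}
Let $(M,g,t)$ and $(\hat M,\hat g,\hat t)$ satisfy {\rm(a)--(c)} with the same
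$f$, and let $t(p)=\hat t(\hat p)=0$. If a linear isometry
$\Phi:T_pM\to T_{\hat p}\hat M$ sends $u_p$ to $\hat u_{\hat p}$ and $W_p$ to
$\hat W_{\hat p}$, then $\exp_{\hat p}\circ\,\Phi\circ\exp_p^{-1}$ is an isometry
between neighborhoods of $p$ and $\hat p$.
\end{lemma}

\begin{proof}
Fix $z\in T_pM$ close to $0$, and identify the tangent spaces along the geodesic
$[0,1]\ni r\mapsto\exp_prz$ with $T_pM$ by parallel transport. Then $g,u,W$ and
the velocity $z$ are constant, and $t=r\ip{u_p}{z}$. By (\ref{dec}) and (c), the
curvature tensor at the parameter $r$ is
\[
R_r=W_p-f\bigl(r\ip{u_p}{z}\bigr)\,u_p^2\wedge g_p .
\]
The differential of $\exp_p$ at $z$ sends any $w$ to $J(1)$, where $J$ is the
Jacobi field given by
\[
J''+R_r(z,J)z=0,\qquad J(0)=0,\qquad J'(0)=w
\]
(see \cite[Chapter~8]{oneill}). Hence $(\exp_p^*g)_z(w,w)=g_p(J(1),J(1))$ is
determined by $z,w$ and $g_p,u_p,W_p,f$. The same applies to $\hat M$, and
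$\Phi$ matches the two sets of data. So
$\Phi^*\exp_{\hat p}^*\hat g=\exp_p^*g$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First, let $g$ be the metric (\ref{model}). The gradient of $t$ is the null
field $u=2\partial_s$. We treat $v,w\in V$ as constant vector fields, so that
$u^\perp=\R u\oplus V$, and extend $A$ by $Au=A\partial_t=0$. The fields
$\partial_t,u,v,w$ commute, and the only nonconstant inner product among them is
$g(\partial_t,\partial_t)=\kappa$. Writing $f$ for $f(t)$, we obtain from the
Koszul formula
\begin{equation}\label{conn}
\nabla u=0,\qquad \nabla_xw=\ip{A\psi+f\psi}{w}\,dt(x)\,u .
\end{equation}
Thus each $R(x,y)$ annihilates $u$ and sends $V$ into $\R u$. By pair symmetry,
$R(u,\,\cdot\,)=0$ and $R(v,w)=0$. In addition,
\[
R(\partial_t,v)w=\nabla_v\nabla_{\partial_t}w=\ip{Av+fv}{w}\,u .
\]
Now (\ref{rec}), with $u'=\partial_t$, gives $R=-u^2\wedge(A+fg)$. The Ricci
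contraction of $u^2\wedge A$ is the left-hand side of (\ref{ric}), which is
zero. Therefore, by (\ref{dec}),
\begin{equation}\label{wp}
W=-u^2\wedge A\ne0,\qquad P=-f(t)\,u^2 .
\end{equation}
If $A=\sum a_{ij}\,e_i\otimes e_j$ in a basis $(e_i)$ of $V$, then, by
(\ref{ub}), $W=-\sum a_{ij}(u\wedge e_i)\otimes(u\wedge e_j)$. Each
$u\wedge e_i$ is parallel by (\ref{conn}), and hence so is $W$. Thus
(\ref{model}) satisfies (a)--(c). Lemma~\ref{weyl}(iii), with the null vector
$u'=\partial_t-\kappa u/2$, yields the stated value of $d$. Moreover,
$\nabla R=-f'(t)\,dt\otimes(u^2\wedge g)$ vanishes identically if and only if
$f$ is constant.

For the converse, let $(M,g)$ be conformally symmetric with $d=1$, and let
$p\in M$. Lemma~\ref{local} provides $t,u,I,f$ near $p$. Lemma~\ref{weyl}
provides $u',V,A$ at $p$, with $\rank A\ge2$ and $W_p=-u_p^2\wedge A$. Let
$\hat M$ be the manifold (\ref{model}) built from these $I,f,V,A$, and let
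$\hat p=(0,0,0)$. As $\kappa(\hat p)=0$, the linear mapping
$\Phi:T_pM\to T_{\hat p}\hat M$ with
\[
\Phi u_p=2\partial_s,\qquad \Phi u'=\partial_t,\qquad
\Phi v=v\ \text{ for }v\in V
\]
is an isometry. By (\ref{wp}), it sends $W_p$ to $\hat W_{\hat p}$.
Lemma~\ref{cartan} now gives the required local isometry.
\end{proof}

\end{document}
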